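\documentclass[final,1p,times,authoryear]{elsarticle}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newenvironment{restated}[1]{\par\medskip\noindent\textbf{Theorem #1.}\itshape\ }{\par\medskip}

\newcommand{\K}{\mathbb{K}}
\newcommand{\cF}{\mathcal{F}}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\HS}{HS}
\DeclareMathOperator{\nf}{nf}

\begin{document}

\begin{frontmatter}

\title{Asymptotically optimal degree bounds for Gr\"obner bases of modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F$ be a non-negatively graded free module of rank $m$ over $\K[x_1,\dots,x_n]$, and let $M$ be a submodule generated in degrees at most $D$, where $D\ge2$. Suppose that $F/M$ has dimension $r$ and codimension $c\ge 2$, and put $E=\binom{m+c-1}{c}D^c$. We prove that for every monomial order $M$ has a Gr\"obner basis of degree at most $2[(E+D)/2]^{2^{r}}$, and at most $2[(E+D)/2]^{2^{r-1}}$ if $M$ is graded and $r\geq1$. Liang's bounds have $(Dm)^{c^2}m$ and $(Dm)^cm$ in place of $E$. The non-graded bound is new even for ideals. Both bounds are attained up to a factor $1+o(1)$ as $mD\to\infty$, and we find the corresponding asymptotics for $c\le1$. We also show that reduced bases of non-graded modules can have much larger degree, and we bound them separately.
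\end{abstract}

\end{frontmatter}

\section{Introduction}

The degrees occurring in a Gr\"obner basis control the cost of computing it. For an ideal generated in degrees at most $D$ in $n$ variables, \cite{dube} obtained the bound $2(D^2/2+D)^{2^{n-1}}$ by means of cone decompositions, and the examples of \cite{yap} require degree about $D^{2^{n/2}}$. \cite{mayr} showed that the double exponential depends only on the dimension of the ideal. Their estimates were refined by \cite{hps} for homogeneous ideals and by \cite{binaei} for arbitrary ideals. \cite{liang} extended the theory to modules; see \cite{nagel} for a recent account.

Throughout, $S=\K[x_1,\dots,x_n]$ and $F=Se_1\oplus\dots\oplus Se_m$, where $0\le\deg(e_j)\le D$ and $D\ge1$. For a submodule $M\subseteq F$ and a monomial order $\prec$, let $\delta_\prec(M)$ be the least degree of a Gr\"obner basis of $M$. If $M$ is graded, or if $\prec$ refines the degree, this is the degree of the reduced Gr\"obner basis. Liang's arguments give the following.

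\begin{theorem}[{\citealp[Theorems 37 and 41]{liang}}]\label{old}
Let $M\subsetneq F$ be generated in degrees at most $D$, let $r=\dim(F/M)$ and $c=n-r$. Then
\[
\delta_\prec(M)\le 2\left[\tfrac12\left((Dm)^{c^2}m+D\right)\right]^{2^r}.
\]
If $M$ is graded and $r\ge1$, then $\delta_\prec(M)\le 2\left[\frac12\left((Dm)^{c}m+D\right)\right]^{2^{r-1}}$.
\end{theorem}

We replace both estimates by asymptotically optimal ones. Keep the notation of Theorem \ref{old}, and put
\[
E=\binom{m+c-1}{c}D^c,\qquad \bar D=\max\{D,2\}.
\]

\begin{restated}{\ref{graded}}
If $M$ is graded, $r\ge1$ and $c\ge2$, then for every monomial order
\[
\delta_\prec(M)\le 2\left[\tfrac12(E+\bar D)\right]^{2^{r-1}}.
\]
\end{restated}

\begin{restated}{\ref{affine}}
If $M$ is arbitrary and $c\ge2$, then for every monomial order
\[
\delta_\prec(M)\le 2\left[\tfrac12(E+\bar D)\right]^{2^{r}}.
\]
\end{restated}

\begin{restated}{\ref{lower}}
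Let $\K$ be infinite, $r\ge1$, $c\ge2$, and $\eta=cmD+3\binom{n-1}{c}$. If $\eta\le E$, then some graded $M$ with these parameters and some order satisfy
\[
\delta_\prec(M)\ge 2\left[\tfrac12(E-\eta)\right]^{2^{r-1}}.
\]
The same value is reached by a non-graded module with $n-1$ and $r-1$ in place of $n$ and $r$.
\end{restated}

For fixed $n$ and $r$, the ratio of the upper to the lower bound tends to $1$ as $mD\to\infty$. Corollaries \ref{free} and \ref{asymptotic} give equally sharp results for $c\le1$. We leave aside graded modules with $r=0$, where the question is one about regularity and is treated by \cite{cfn}.

For large $m$, the base in Theorem \ref{graded} is smaller than that in Theorem \ref{old} by a factor of about $c!\,m$. For $m=1$ it is the bound of Mayr and Ritscher. Theorem \ref{affine} lowers the exponent of $D$ from $c^22^r$ to $c\,2^r$, also for ideals. A bound of this shape for ideals was announced by \cite{mayr10}, but the journal version \citep{mayr} proves only the exponent $2c^22^r$, which \cite{binaei} halved. Theorem \ref{lower} also gives ideals generated in a fixed degree $D$ that require degree $D^{2^{(1-6/D)n}}$ (Corollary \ref{fixed}).

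Liang states the non-graded bound for the \emph{reduced} Gr\"obner basis, and in that form it is false (Example \ref{counter}). The reason is that reducing a dehomogenized basis can raise its degree; the two questions were already distinguished by \cite{al}. We bound the degree of the reduced basis by roughly the $n$th power of $\delta_\prec(M)$, and we show that a power linear in $n$ is necessary.

Section 2 recalls what we need from the work of Dub\'e, Mayr--Ritscher and Liang. In Sections 3 and 4 we compare $M$ with the submodule generated by $m+c-1$ general elements, whose cokernel is resolved by the Buchsbaum--Rim complex. \cite{cfn} used this submodule to bound multiplicity and regularity. In the non-graded case, homogenization may create large components at infinity. In Section 5 we remove them by perturbing the equations and passing to a flat limit, a device familiar from elimination theory \citep{canny}. Section 6 proves the lower bound. It iterates the passage to the double locus of a general projection, using the partial elimination ideals of \cite{green}. This was done for curves by \cite{conca} and for surfaces by \cite{ahn}. We apply it to an arrangement of linear spaces, where a theorem of \cite{lovasz} controls any number of iterations. Section 7 treats reduced bases.

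\section{Preliminaries}

\subsection{Notation}

The degree of $x^ae_j$ is $|a|+\deg(e_j)$, and $F_{\le d}$ is the space of elements of degree at most $d$. The number $\delta_\prec(M)$ is the least $d$ for which the initial monomials of $M\cap F_{\le d}$ generate $\ini_\prec(M)$. It is unchanged by field extension, so in Sections 3--6 we assume that $\K$ is infinite. It is at least the largest degree of a minimal generator of $\ini_\prec(M)$.

We write $\HS_N(z)$ for the Hilbert series of a graded module $N$, and $I_m(\varphi)$ for the ideal of maximal minors of a matrix $\varphi$ with $m$ columns or more, all lying in $F$. ``General'' means belonging to a suitable dense Zariski open set.

\subsection{Cone decomposition}

We use cone decompositions only through the following numerical statement. It places no condition on the degrees of the generators of $L$, and this will matter in Section 5.

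\begin{lemma}[{\citealp[Theorem 20 and Lemmas 23, 28]{liang}}]\label{cones}
Let $L\subseteq M\subseteq F$ be graded, and suppose that $M$ is generated by $L$ and homogeneous elements of degrees at most $D$. For every monomial order there are integers $b_1\ge\dots\ge b_{n+1}=D$ and a polynomial $p(z)$ with non-negative coefficients such that
\begin{equation}\label{series}
\HS_{F/L}(z)=p(z)+\sum_{k=1}^n\frac{B_k(z)}{(1-z)^k},\qquad B_k(z)=\sum_{b_{k+1}\le j<b_k}z^j,
\end{equation}
and $\delta_\prec(M)\le\max\{b_1,1+\deg p\}$.
\end{lemma}

In Liang's terms, Theorem 20 and Lemma 28 give a $D$-exact cone decomposition $P$ of a space with the Hilbert series of $F/L$, such that $\delta_\prec(M)\le\max\{1+\deg P,D\}$. The $b_k$ are its Macaulay constants. By Lemma 23 its $k$-dimensional cones contribute $B_k/(1-z)^k$, and its zero-dimensional cones contribute $p$.

\subsection{Buchsbaum--Rim complex}

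Let $c\ge1$ and let $\varphi$ be an $m\times(m+c-1)$ matrix over a polynomial ring. Its Buchsbaum--Rim complex $C(\varphi)$ is a complex of free modules of length $c$ with $H_0=\coker\varphi$, and its formation commutes with base change. It is acyclic if $\hgt I_m(\varphi)\ge c$ \citep[Theorem A2.10]{eisenbud}. If the columns of $\varphi$ lie in $F_D$, then $C(\varphi)$ is graded, with twists depending only on $c$, $D$ and the $\deg(e_j)$.

\subsection{Homogenization}

Let $F^h=F\otimes_SS[t]$, and let the superscript $deh$ denote the substitution $t=1$. Extend $\prec$ to an order $\prec'$ on $F^h$ by comparing degrees first and dehomogenizations second. If $N\subseteq F^h$ is graded, then a homogeneous Gr\"obner basis of $N$ dehomogenizes to a Gr\"obner basis of $N^{deh}$ \citep[Lemma 9]{liang}. Hence
\begin{equation}\label{dehom}
\delta_\prec(N^{deh})\le\delta_{\prec'}(N).
\end{equation}

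\section{Reduction to the Buchsbaum--Rim case}

\begin{lemma}\label{general}
Let $M\subseteq F$ be generated in degrees at most $D$, with $\dim(F/M)\le n-c$ and $1\le c\le n$. There is an $m\times(m+c-1)$ matrix $\varphi$ with columns in $M\cap F_{\le D}$ and $\hgt I_m(\varphi)\ge c$. If $M$ is graded, the columns can be taken in $M_D$.
\end{lemma}

\begin{proof}
Let $W=M\cap F_{\le D}$, or $W=M_D$ in the graded case. We count dimensions over $\bar\K$. The set $Z=\operatorname{Supp}(F/M)\cup\{0\}$ has dimension at most $n-c$. For $y\notin Z$, evaluation at $y$ maps $W\otimes\bar\K$ onto $\bar\K^m$. The matrices of rank less than $m$ have codimension $c$ among all $m\times(m+c-1)$ matrices. Therefore the set of pairs $(y,\varphi)$ with $y\notin Z$, $\varphi\in W^{m+c-1}$ and $\operatorname{rank}\varphi(y)<m$ has dimension at most $\dim W^{m+c-1}+n-c$. Its fibre over a general $\varphi$ has dimension at most $n-c$.
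\end{proof}

\begin{definition}
A graded submodule $L\subseteq F$ has \emph{type $c$} if $\HS_{F/L}=\HS_{\coker\varphi}$ for some $m\times(m+c-1)$ matrix $\varphi$ with columns in $F_D$ and $\hgt I_m(\varphi)\ge c$.
\end{definition}

\begin{lemma}\label{type}
If $L$ has type $c$, where $1\le c\le n$, then
\[
\HS_{F/L}(z)=\frac{z^{a_1}+\dots+z^{a_\epsilon}}{(1-z)^{n-c}},
\]
where $\epsilon\le E$, $0\le a_i\le D+i-1$, and at most $m$ of the $a_i$ are zero. For $c=1$ the numerator is $\sum_{j}\sum_{\deg(e_j)\le a<D}z^a$.
\end{lemma}

\begin{proof}
Since $C(\varphi)$ is a resolution of length $c$, the module $\coker\varphi$ is zero or Cohen--Macaulay of dimension $n-c$. Let $a_1\le\dots\le a_\epsilon$ be the degrees of a homogeneous basis of its quotient by $n-c$ general linear forms. This quotient has $m$ generators, with degrees between $0$ and $D$. So at most $m$ of the $a_i$ vanish. Also, if $a_i>D$, then each of $D,\dots,a_i-1$ occurs earlier in the list, which gives $a_i\le D+i-1$. The multiplicity bound of \citet[Proposition 3.3]{cfn} reads
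\[
\epsilon\le\sum_{1\le j_1\le\dots\le j_c\le m}\ \prod_{k=1}^c\left(D-\deg(e_{j_k})\right),
\]
and this is at most $E$. For $c=1$ the matrix $\varphi$ is square and injective, which gives the last assertion.
\end{proof}

\section{Bounding the Macaulay constants}

The next lemma is a version, for Hilbert series, of the layer-by-layer construction of \cite{mayr}.

\begin{lemma}\label{recursion}
In Lemma \ref{cones}, suppose that $L$ has type $c$ and $r=n-c\ge1$. Then $\delta_\prec(M)\le b_1$, $b_r=D+\epsilon$, and $b_{k-1}\le\binom{b_k+1}{2}$ for $2\le k\le r$. If $r\ge2$, then
\begin{equation}\label{first}
b_{r-1}=\binom{b_r+1}{2}-\binom D2-\sum_{i=1}^{\epsilon}a_i .
\end{equation}
\end{lemma}

\begin{proof}
Comparing pole orders at $z=1$ in \eqref{series} gives $b_k=D$ for $k>r$. For $0\le k\le r$ put
\[
A_k=(1-z)^kp+\sum_{i=1}^k(1-z)^{k-i}B_i .
\]
Then $A_r=\sum z^{a_i}$ and $A_0=p$. For $k\ge1$ we have $A_k(1)=b_k-b_{k+1}$ and $A_{k-1}=(A_k-B_k)/(1-z)$. In particular $b_r=D+\epsilon$.

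We claim that for $1\le k\le r$ we can write $A_k=\sum_{i=1}^sz^{\alpha_i}$ with $0\le\alpha_i\le b_{k+1}+i-1$. For $k=r$ this is Lemma \ref{type}. If it holds for $k$, then $s=b_k-b_{k+1}$ and
\[
A_{k-1}=\sum_{i=1}^s\ \sum_{\alpha_i\le\alpha<b_{k+1}+i-1}z^\alpha .
\]
This polynomial has non-negative coefficients and degree less than $b_k$. So the claim passes to $k-1$, and for $k=1$ we get $\deg p<b_1$. Evaluating at $z=1$ gives, for $k\ge2$,
\[
b_{k-1}-b_k=\binom{b_k}2-\binom{b_{k+1}}2-\sum_i\alpha_i .
\]
The remaining assertions follow.
\end{proof}

\begin{lemma}\label{bound}
Let $L\subseteq M$ be as in Lemma \ref{cones}, with $L$ of type $c$ and $r=n-c\ge1$.
\begin{enumerate}
\item If $c\ge2$, then $\delta_\prec(M)\le2\left[\frac12(E+\bar D)\right]^{2^{r-1}}$.
\item If $c=1$ and $n\ge3$, then $\delta_\prec(M)\le2\left[\frac12\left(\binom{m+1}2D^2+(m+1)D+1\right)\right]^{2^{n-3}}$.
\end{enumerate}
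\end{lemma}

\begin{proof}
As $b_k\ge1$, Lemma \ref{recursion} gives $b_{k-1}+1\le\frac12(b_k+1)^2$. Therefore
\begin{equation}\label{iterate}
b_1+1\le2\left[\tfrac12(b_k+1)\right]^{2^{k-1}}\qquad(1\le k\le r).
\end{equation}

(1) If $r=1$, then $b_1\le E+D$. Let $r\ge2$. If $b_r<E+\bar D$, use \eqref{iterate} with $k=r$. Otherwise $D\ge2$ and $\epsilon=E\ge2m(m+1)$. Since $\sum a_i\ge E-m$, equation \eqref{first} gives
\[
b_{r-1}+1\le\tfrac12(E+D)^2+\tfrac12(E+D)-\binom D2-(E-m)+1\le\tfrac12(E+D)^2 .
\]
Now use \eqref{iterate} with $k=r-1$.

(2) By \eqref{first} and Lemma \ref{type},
\begin{align*}
b_{n-2}&=D+\epsilon+\binom\epsilon2+\sum_i(D-a_i)\\
&\le(m+1)D+\binom{mD}2+m\binom{D+1}2=\binom{m+1}2D^2+(m+1)D.
\end{align*}
Use \eqref{iterate} with $k=n-2$.
\end{proof}

\begin{theorem}\label{graded}
Let $M\subsetneq F$ be graded and generated in degrees at most $D$, with $\dim(F/M)=r\ge1$ and $c=n-r\ge2$. For every monomial order, the reduced Gr\"obner basis of $M$ has degree at most $2\left[\frac12(E+\bar D)\right]^{2^{r-1}}$.
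\end{theorem}

\begin{proof}
Take $\varphi$ from Lemma \ref{general}, and apply Lemma \ref{bound}(1) to $L=\im\varphi$.
\end{proof}

\section{Non-graded case}

Homogenizing the columns of $\varphi$ can lower the height of $I_m(\varphi)$. Earlier proofs restore the height by passing to elements of much higher degree, and this causes the exponent $c^2$. We keep the degree $D$ and deform the matrix.

\begin{lemma}\label{limit}
Let $1\le c\le n$, and let $\varphi$ be an $m\times(m+c-1)$ matrix with columns in $F_{\le D}$ and $\hgt I_m(\varphi)\ge c$. There is a graded submodule $L\subseteq F^h$ of type $c$ with $L^{deh}\subseteq\im\varphi$.
\end{lemma}

\begin{proof}
Let $\varphi^h$ be obtained by homogenizing every column to degree exactly $D$. Lemma \ref{general}, applied to the submodule $F^h$ of itself, gives a matrix $\psi$ of the same size with columns in $F^h_D$ and $\hgt I_m(\psi)\ge c$. Let $s$ be a new variable of degree $0$, and put
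\[
\Phi=\varphi^h+s\psi,\qquad \mathcal L=\{g\in F^h[s]: s^kg\in\im\Phi\text{ for some }k\}.
\]
Let $L\subseteq F^h$ be the image of $\mathcal L$ under $s\mapsto0$.

We first show that $L$ has type $c$. The maximal minors of $\psi+u\varphi^h$ define a projective family over the $u$-line, whose fibre at $u=0$ has codimension at least $c$. By semicontinuity, so does its generic fibre. Putting $u=1/s$, we get $\hgt I_m(\Phi)\ge c$ over $\K(s)$. Over that field $C(\Phi)$ is therefore acyclic, and $\coker\Phi$ has the Hilbert series of $\coker\psi$. Each graded piece of $F^h[s]/\mathcal L$ is a finitely generated $\K[s]$-module without $s$-torsion, so its fibre at $s=0$ has dimension equal to its rank. Hence $\HS_{F^h/L}=\HS_{\coker\psi}$.

Now let $C=C(\Phi^{deh})$, a complex of free $S[s]$-modules. The complex $C/sC=C(\varphi)$ is acyclic. The exact sequence
\[
0=H_1(C/sC)\longrightarrow H_0(C)\xrightarrow{\ s\ }H_0(C)
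\]
shows that $s$ is a non-zerodivisor on $\coker\Phi^{deh}$. So $g^{deh}\in\im\Phi^{deh}$ for all $g\in\mathcal L$. Setting $s=0$ gives $L^{deh}\subseteq\im\varphi$.
\end{proof}

\begin{theorem}\label{affine}
Let $M\subsetneq F$ be generated in degrees at most $D$, with $\dim(F/M)=r$ and $c=n-r\ge2$. For every monomial order, $\delta_\prec(M)\le2\left[\frac12(E+\bar D)\right]^{2^{r}}$.
\end{theorem}

\begin{proof}
Let $f_1,\dots,f_k\in F_{\le D}$ generate $M$. Take $\varphi$ from Lemma \ref{general} and $L$ from Lemma \ref{limit}, and put $N=L+\sum_iS[t]f_i^h$. Then $N^{deh}=M$. Apply Lemma \ref{bound}(1) to $L\subseteq N$ in $n+1$ variables, and use \eqref{dehom}.
\end{proof}

The following bound has no hypothesis on the dimension, so it covers $c\le1$.

\begin{corollary}\label{free}
Let $M\subseteq F$ have rank $\mu\geq1$ and be generated in degrees at most $D$. Put $E'=\binom{\mu+1}2D^2+(\mu+1)D+1$. If $M$ is graded and $n\ge3$, then $\delta_\prec(M)\le2(E'/2)^{2^{n-3}}$. If $M$ is arbitrary and $n\ge2$, then $\delta_\prec(M)\le2(E'/2)^{2^{n-2}}$.
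\end{corollary}

\begin{proof}
Let $M$ be graded. Let $\pi$ be the projection onto the free module $F'$ spanned by those $e_j$ with $\ini(M)\cap Se_j\ne0$. Then $\ini(\pi f)=\ini(f)$ for all nonzero $f\in M$. So $\pi M\cong M$ and $\ini(\pi M)=\ini(M)$. It follows that $\dim(F'/\pi M)<n$ and that $F'$ has rank $\mu$. Apply Lemma \ref{general} with $c=1$ and Lemma \ref{bound}(2) to $\pi M\subseteq F'$. For arbitrary $M$, homogenize the generators, which preserves the rank, and use \eqref{dehom}.
\end{proof}

\section{Lower bounds}

\subsection{General projections}

Let $I\subseteq S$ be a nonzero homogeneous ideal. For an ordered basis of $S_1$, take the lexicographic initial ideal of $I$, set the last variable equal to $1$, and record the largest degree of a minimal generator. Let $\lambda(I)$ be the maximum of this number over all ordered bases. Clearly $\lambda(gI)\ge\lambda(I)$ for every nonzero form $g$.

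For $0\ne p\in\K^n$, let $H\subset S_1$ be the hyperplane of linear forms vanishing at $p$. Write $S=S'[x]$ with $S'=\K[H]$ and $x\in S_1\setminus H$. The first two partial elimination ideals of $I$ are
\[
I^{(0)}=I\cap S',\qquad I^{(1)}=\{a\in S': ax+b\in I\text{ for some }b\in S'\}.
\]
For a basis consisting of $x$ followed by a basis of $H$, we have $\ini(I^{(i)})=(\ini(I):x^i)\cap S'$. This operation on monomial ideals commutes with setting the last variable equal to $1$, and it does not raise the degrees of generators. Hence $\lambda(I^{(i)})\le\lambda(I)$ for $i=0,1$.

\begin{definition}
A subspace $P\subsetneq S_1$ is a \emph{simple component} of $I$ if $I$ and $PS$ become equal after localization at the prime $PS$.
\end{definition}

\begin{lemma}\label{projection}
Let $\cF$ be a nonempty finite set of simple components of $I$, all of the same vector space dimension $a\ge2$. Write $I=gJ$ with $\hgt J\ge2$. For general $p$ the following hold.
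\begin{enumerate}
\item The spaces $P\cap H$, for $P\in\cF$, are distinct simple components of $J^{(0)}$ of dimension $a-1$.
\item If $a=2$, the spaces $(P\cap H)+(Q\cap H)$, for the pairs $\{P,Q\}\subseteq\cF$ with $P\cap Q=0$, are distinct simple components of $J^{(1)}$ of dimension $2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $a\ge2$, we have $g\notin PS$, so the members of $\cF$ are simple components of $J$. The assertions can be checked over $\bar\K$. The cone $X=V(J)\subset\bar\K^n$ has codimension at least $2$. Call $y\in V(P)$ \emph{good for $P$} if $J$ and $PS$ agree in the local ring at $y$. A general point of $V(P)$ is good for $P$, and a good point lies on $V(Q)$ for no other $Q\in\cF$.

Let $\pi$ be the projection along $p$. As $p\notin X$, the ring $S/J$ is finite over $S'$. Suppose that the line $y+\bar\K p$ meets $X$ exactly in points $y_1,\dots,y_k$, which are good for $P_1,\dots,P_k$. Let $A$ be the local ring of $S'$ at $\pi(y)$. Then
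\begin{equation}\label{local}
JA[x]=P_1A[x]\cap\dots\cap P_kA[x].
\end{equation}
Indeed, the left side is contained in the right side, and equality holds at the maximal ideals of $A[x]/JA[x]$, which correspond to the $y_i$.

(1) Fix a point $y$ good for $P$. The set $X+\bar\K y$ has positive codimension, so for general $p$ the line $y+\bar\K p$ meets $X$ only in $y$. By \eqref{local}, $J^{(0)}A=(P\cap H)A$. Thus $P\cap H$ is a simple component. For $Q\ne P$ the point $\pi(y)$ is not in $\pi V(Q)=V(Q\cap H)$, which proves distinctness.

(2) Suppose that $P\cap Q=0$. For each $s\ne0$, the linear map
\[
V(P)\times V(Q)\to\bar\K^n,\qquad (y_1,y_2)\mapsto y_1+sy_2,
\]
is onto, so the preimage of $X$ has codimension at least $2$. The union of these preimages over $s$ has positive codimension. Hence a general pair $(y_1,y_2)$ consists of good points with $y_1+sy_2\notin X$ for all $s\neq0$. A general $p$ equals $y_1-y_2$ for such a pair. Then $y_1+\bar\K p$ meets $X$ exactly in $y_1$ and $y_2$.

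Write $P=\langle x-h_1,g_1\rangle$ and $Q=\langle x-h_2,g_2\rangle$ with $g_i,h_i\in H$. Since $x(y_1)\ne x(y_2)$, the element $h_1-h_2$ is a unit of $A$. By \eqref{local}, an element $u\in A$ lies in $J^{(1)}A$ if and only if some $v\in A$ satisfies $uh_i+v\in g_iA$ for $i=1,2$. This is equivalent to $u(h_1-h_2)\in(g_1,g_2)A$. Thus $J^{(1)}A=(g_1,g_2)A$, and $\langle g_1,g_2\rangle$ is a simple component. The point $\pi(y_1)$ lies on $\pi V(R)$, for $R\in\cF$, only when $R\in\{P,Q\}$. So different pairs give different components.
\end{proof}

\subsection{Counting pairs}

To iterate Lemma \ref{projection}(2), we need most pairs to satisfy $P\cap Q=0$ at every stage. We use the following theorem, and include a proof valid in every characteristic.

\begin{lemma}[\citealp{lovasz}]\label{lov}
Let $\mathcal G$ be a finite family of nonzero subspaces of $V=\K^n$. There is a partition of $\mathcal G$ into blocks $B$ such that, for a general hyperplane $H$,
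\[
\sum_B\Big(\dim\sum_{P\in B}P-1\Big)\le\dim\sum_{P\in\mathcal G}(P\cap H).
\]
\end{lemma}

\begin{proof}
It suffices to extend scalars to the rational function field $\K(\phi_1,\dots,\phi_n)$ and take $H=\ker\phi$, where $\phi(v)=\sum\phi_kv_k$. Choose a partition with as many blocks as possible for which the sum of the spaces $W_B=\sum_{P\in B}(P\cap H)$ is direct. Choose $w_P\in P$ with $\phi(w_P)=1$. We show that all $w_P$ with $P\in B$ have the same class $\bar w_P$ in $V/W_B$. This gives $\dim\sum_{P\in B}P=\dim W_B+1$, and the lemma follows.

Choose a basis of $P\cap H$ for each $P\in B$, and consider a minimal linear dependence among all these vectors. After rescaling, it reads $\sum u_i=0$ with $u_i\in P_i\cap H$. Let $\partial_k=\partial/\partial\phi_k$. We have $\partial_ku_i\in P_i$, because $P_i$ is defined over $\K$. Differentiating $\phi(u_i)=0$ gives $\phi(\partial_ku_i)=-(u_i)_k$. So $\partial_ku_i\equiv-(u_i)_kw_{P_i}$ modulo $W_B$. Since $\sum_i\partial_ku_i=0$ for all $k$, we obtain $\sum_iu_i\otimes\bar w_{P_i}=0$. By minimality of the dependence, the $\bar w_{P_i}$ are all equal.

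Now group the members of $B$ according to $\bar w_P$. Every minimal dependence lies within one group, so the spans of the $P\cap H$ over the different groups form a direct sum. By the choice of the partition there is only one group.
\end{proof}

\begin{definition}
Let $\dim V=a+s$ with $s\ge1$. A finite family of $a$-dimensional subspaces of $V$ is \emph{$\tau$-spread} if, for $1\le k\le s$, every subspace of dimension $a-1+k$ contains at most $\tau k/s$ members.
\end{definition}

In particular a proper subspace contains at most $\tau$ members, and $\tau\ge1$ if the family is nonempty. We call two-dimensional subspaces planes.

\begin{lemma}\label{spread}
Let $\cF$ be $\tau$-spread.
\begin{enumerate}
\item If $a\ge2$ and $H$ is a general hyperplane, then $\{P\cap H:P\in\cF\}$ is $\tau$-spread in $H$.
\item If $a=1$ and $s\ge2$, then any set of planes, each spanned by two members of $\cF$, is $(\tau^2/2)$-spread in $V$.
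\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $W\subset H$ have dimension $a-2+k$ with $1\le k\le s$. Apply Lemma \ref{lov} to the family of those $P$ with $P\cap H\subseteq W$, which we may assume nonempty. This is legitimate because $\cF$ has only finitely many subfamilies. Write $\dim\sum_{P\in B}P=a-1+k_B$, so that $k_B\ge1$. Then $\sum_B(a-2+k_B)\le a-2+k$, and hence $\sum_Bk_B\le k$. Each block has at most $\tau k_B/s$ members, so the total is at most $\tau k/s$.

(2) For $1\le k\le s-1$, a subspace of dimension $k+1$ contains at most $\frac12\tau^2(k+1)^2/s^2$ of the planes. This is at most $\frac12\tau^2k/(s-1)$, since $(k+1)^2/k$ increases with $k$.
\end{proof}

\subsection{The examples}

\begin{theorem}\label{lower}
Let $\K$ be infinite, $r\ge1$, $c=n-r\ge2$, and suppose that $\eta=cmD+3\binom{n-1}c\le E$. Let all $\deg(e_j)$ be $0$. There are a graded $M\subset F$ generated in degree $D$, with $\dim(F/M)=r$, and a monomial order such that $\ini_\prec(M)$ has a minimal generator of degree at least
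\[
2\left[\tfrac12(E-\eta)\right]^{2^{r-1}}.
\]
The same degree is reached by a non-graded submodule over a polynomial ring in $n-1$ variables, with the same $m$ and $D$ and with quotient of dimension $r-1$.
\end{theorem}

\begin{proof}
\emph{The module.} Choose linear forms $\ell_{ij}$, for $1\le i\le m+c-1$ and $1\le j\le D$, such that any $n$ or fewer of them are independent. Choose $v_1,\dots,v_{m+c-1}\in\K^m$ such that any $m$ of $v_1,\dots,v_{m+c-1},e_m$ are independent. Put
\[
M=\sum_iS\,\ell_{i1}\cdots\ell_{iD}\,v_i,\qquad I=\{g\in S: ge_m\in M\}.
\]
Let $\cF$ consist of the $E$ spaces $\langle\ell_{i_1j_1},\dots,\ell_{i_cj_c}\rangle$ with $i_1<\dots<i_c$. The support of $F/M$ is the union of the $V(P)$ with $P\in\cF$, so it has dimension $r$. After localizing at $PS$, the $m-1$ vectors $v_i$ with $i\notin\{i_1,\dots,i_c\}$ lie in $M$. The remaining relations make $F/M$ a copy of the residue field, generated by $e_m$. So every $P\in\cF$ is a simple component of $I$.

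Choose coordinates that attain $\lambda(I)$. Use the position-over-term lexicographic order with $e_m$ smallest. Then $\ini(M)\cap Se_m=\ini(I)e_m$, and the same holds after the substitution $x_n=1$. If $\lambda(I)>0$, the support remains nonempty after this substitution and has dimension $r-1$. Thus both assertions follow from a lower bound on $\lambda(I)$.

\emph{The iteration.} For $1\le k\le r$, a subspace of dimension $c-1+k$ contains at most $c-1+k$ of the $\ell_{ij}$. So it contains at most $\binom{c-1+k}c$ members of $\cF$. Since $\binom{c-1+k}c/k$ increases with $k$, the family $\cF$ is $\tau$-spread with $\tau=\binom{n-1}c$.

Apply Lemma \ref{projection}(1) $c-2$ times. We obtain an ideal $I_0$ in $r+2$ variables and a set $\cF_0$ of $E$ planes that are simple components of $I_0$. Then apply Lemma \ref{projection}(2) repeatedly. For $0\le j\le r-1$ we obtain an ideal $I_j$ in $r+2-j$ variables, with $\lambda(I_j)\le\lambda(I)$, and a set $\cF_j$ of planes that are simple components of $I_j$. Put $\nu_j=|\cF_j|$; the count below shows that these numbers are positive. Then $\nu_{j+1}$ is the number of pairs in $\cF_j$ with zero intersection, so $\nu_j\le2(E/2)^{2^j}$. By Lemma \ref{spread}, $\cF_j$ is $\tau_j$-spread with $\tau_j=2(\tau/2)^{2^j}$.

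Finally, apply Lemma \ref{projection}(1) to $I_{r-1}$. It gives a nonzero ideal in two variables, all of whose elements are divisible by $\nu_{r-1}$ pairwise non-proportional linear forms. Taking a last variable proportional to none of them shows that $\lambda(I)\ge\nu_{r-1}$. This settles the case $r=1$, so let $r\ge2$.

\emph{The count.} A member of $\cF$ shares $c-1$ of its forms $\ell_{ij}$ with exactly $c(mD-1)$ other members. It meets each remaining member in dimension at most $c-2$, and such an intersection becomes zero after $c-2$ general hyperplane sections. Therefore
\begin{equation}\label{base}
\nu_1\ge\tfrac12E(E-cmD).
\end{equation}

Let $1\le j\le r-2$. The members of $\cF_j$ are spanned by pairs from a $\tau_{j-1}$-spread family of $\nu_{j-1}$ one-dimensional spaces, in a space of dimension at least $4$. Fix $Q\in\cF_j$. Any other member that meets $Q$ nontrivially is spanned by a pair $u,v$ from that family with $u\not\subseteq Q$ and $v\subseteq Q+u$. There are at most $\nu_{j-1}-2$ choices for $u$. Since $Q+u$ is a proper subspace, there are then at most $\tau_{j-1}$ choices for $v$. Counting $Q$ itself, at most $\nu_{j-1}\tau_{j-1}$ members meet $Q$ nontrivially. With $\theta=E\tau/4$ we get
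\begin{equation}\label{step}
\nu_{j+1}\ge\tfrac12\nu_j\left(\nu_j-\nu_{j-1}\tau_{j-1}\right)\ge\tfrac12\nu_j\left(\nu_j-4\theta^{2^{j-1}}\right).
\end{equation}

Put $\alpha=\frac14E(E-cmD-2\tau)$. The hypothesis $\eta\le E$ says that $\alpha\ge\theta$. We claim that
\[
\nu_j\ge2\alpha^{2^{j-1}}+4\theta^{2^{j-1}}\qquad(1\le j\le r-1).
\]
For $j=1$ this is \eqref{base}. If it holds for some $j\le r-2$ and $h=2^{j-1}$, then \eqref{step} gives
\[
\nu_{j+1}\ge(2\alpha^h+4\theta^h)\alpha^h\ge2\alpha^{2h}+4\theta^{2h}.
\]
This proves the claim. Hence $\lambda(I)\geq\nu_{r-1}>2\alpha^{2^{r-2}}\ge2\left[\frac12(E-\eta)\right]^{2^{r-1}}$.
\end{proof}

Let $\Delta(n,r,m,D)$ be the maximum of $\delta_\prec(M)$ over all orders and all graded $M\subset F$ generated in degrees at most $D$ with $\dim(F/M)=r$. Define $\Delta^*(n,r,m,D)$ in the same way, without requiring $M$ to be graded.

\begin{corollary}\label{asymptotic}
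Let $\K$ be infinite, and fix $n\ge3$ and $1\le r\le n$. As $mD\to\infty$, both $\Delta(n,r,m,D)$ and $\Delta^*(n-1,r-1,m,D)$ are asymptotic to
\[
\begin{cases}
2\left[\frac12\binom{m+n-r-1}{n-r}D^{n-r}\right]^{2^{r-1}}&\text{if }r\le n-2,\\[4pt]
2\left[\frac12\binom{m+1}2D^2\right]^{2^{n-3}}&\text{if }r=n-1,\\[4pt]
2\left[\frac12\binom{m}2D^2\right]^{2^{n-3}}&\text{if }r=n\text{ and }m\ge2.
\end{cases}
\]
\end{corollary}

\begin{proof}
For $c\ge2$ we have $E\ge(mD)^c/c!$, so $\eta$ and $\bar D$ are $o(E)$. The first case therefore follows from Theorems \ref{graded}, \ref{affine} and \ref{lower}.

In the other two cases Corollary \ref{free} gives the upper bound, since $M$ has rank at most $m-1$ when $c=0$. Let $M(m,D)$ be the graded or non-graded example of Theorem \ref{lower} with $c=2$. For $c=0$ use $M(m-1,D)\oplus0$. For $c=1$ use $x_1M(m,D-1)$ if $D\ge m$, and $M(m-1,D)\oplus(x_1)$ if $D<m$.
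\end{proof}

Theorem \ref{lower} does not require $n$ to be fixed.

\begin{corollary}\label{fixed}
Let $\K$ be infinite and fix $D\ge7$. For all large $n$, some homogeneous ideal of $S$ generated in degree $D$ has no lexicographic Gr\"obner basis of degree less than $D^{2^{(1-6/D)n}}$.
\end{corollary}

\begin{proof}
Take $m=1$ and $c=\lceil6n/D\rceil$. Then $\binom{n-1}c\le(3n/c)^c\le(D/2)^c$, so $\eta\le E/2$ for large $n$. The bound of Theorem \ref{lower} is then at least $D^{(c-1)2^{n-c-1}}$, which is at least $D^{2^{n-c+1}}$ once $c\ge5$.
\end{proof}

For fixed $m$, $D$ and $c$, the condition $\eta\le E$ fails when $r$ is large. We do not know whether the upper bounds remain sharp in that range.

\section{Reduced bases in the non-graded case}

For orders that refine the degree, Theorem \ref{affine} bounds the reduced Gr\"obner basis. For other orders, reduction can raise the degree.

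\begin{example}\label{counter}
Let $S=\K[x,y]$ and $F=S^3$, with the position-over-term lexicographic order given by $e_1\succ e_2\succ e_3$ and $x\succ y$. Let $M$ be generated by
\[
y^De_1,\qquad(x-y^D)e_3,\qquad(1-x^{D-1}y)e_1-e_2+e_3 .
\]
Then $F/M\cong S/(y^D)\oplus S/(x-y^D)$, so $r=1$. The polynomial $u(x,y)=\sum_{i=0}^{D-1}(x^{D-1}y)^i$ is inverse to $1-x^{D-1}y$ modulo $y^D$. Therefore
\[
g=e_1-u(x,y)e_2+u(y^D,y)e_3\in M .
\]
If $ae_2+be_3\in M$, then $y^D$ divides $a$. If moreover $a=0$, then $x-y^D$ divides $b$. So no monomial of $g$ other than $e_1$ lies in $\ini(M)$, and $g$ belongs to the reduced Gr\"obner basis. Its degree is $(D-1)(D^2-D+1)$. The bound stated for reduced bases in \citet[Theorem 41]{liang} equals $50D^2$ here, and it is exceeded for $D\ge52$.
\end{example}

The next theorem applies to position-over-term, term-over-position and Schreyer orders. Combined with Theorem \ref{affine} or Corollary \ref{free}, it gives a valid bound for reduced bases.

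\begin{theorem}\label{reduced}
Suppose that $\prec$ induces the same order on the monomials of $S$ in every summand $Se_j$. If $\delta_\prec(M)\le\beta$ with $\beta\ge1$, then the reduced Gr\"obner basis of $M$ has degree at most $n(2m\beta)^n+D$.
\end{theorem}

\begin{proof}
Let $G$ be a Gr\"obner basis of degree at most $\beta$. Form a directed multigraph on $\{1,\dots,m\}$ as follows. Whenever some $g\in G$ has initial monomial $x^\alpha e_i$ and another monomial $x^{\alpha'}e_j$, draw an edge from $i$ to $j$ with label $\alpha'-\alpha$. The labels have $\ell^1$-norm at most $2\beta$. Let $Z\subset\mathbb Z^n$ be the set of sums of labels along simple cycles, loops included. Each $z\in Z$ has norm at most $2m\beta$. Following the cycle gives $x^{a+z}e_i\prec x^ae_i$ for some $i$ and all large $a$. So $z\prec0$ in the ordered group $\mathbb Z^n$.

An element of the reduced basis has the form $x^ae_i-\nf(x^ae_i)$ with $|a|\le\beta$. Each monomial $x^be_j$ of the normal form is reached from $x^ae_i$ along a walk in the graph. Decompose the walk into a simple path and simple cycles. This gives
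\[
b-\sum_{z\in Z}\mu_zz=a',\qquad b\ge0,\quad\mu_z\ge0,
\]
where $a'\in\mathbb Z^n$ has norm at most $2m\beta$.

Fix $a'$ and maximize $\sum b_k$ over all real solutions $(b,\mu)$. The maximum is finite. Otherwise some nonzero $b\in\mathbb N^n$ would be a non-negative integer combination of elements of $Z$, contradicting $b\succ0$. So the maximum is attained at a basic solution. There, by Cramer's rule, each nonzero $b_k$ is a quotient of two integer $n\times n$ determinants whose columns have norm at most $2m\beta$. Hence $b_k\le(2m\beta)^n$.
\end{proof}

For $r=1$ and fixed $n\geq3$ and $m$, we thus have $\delta_\prec(M)=O(D^{2(n-1)})$, and the reduced basis has degree $O(D^{2n(n-1)})$. The second exponent must be quadratic in $n$.

\begin{theorem}\label{chain}
Let $n\ge2$ and $D\ge3$. There is a submodule $M\subset F=S^n$, generated in degrees at most $D$ and with $\dim(F/M)=1$, whose reduced position-over-term lexicographic Gr\"obner basis has degree at least $D(D-1)^{(n-1)^2}$.
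\end{theorem}

\begin{proof}
Put $d=D-1$ and $\rho=d^{n-1}$. For $1\le j\le n-1$, list the variables cyclically as
\[
(y_0,\dots,y_{n-1})=(x_{j+1},\dots,x_n,x_1,\dots,x_j).
\]
Give $y_i$ the weight $w_i=-d^i$ if it is one of $x_{j+2},\dots,x_n$, and $w_i=d^i$ otherwise. Let $I_j$ be the kernel of the map $S\to\K[z,z^{-1}]$ with $y_i\mapsto z^{w_i}$. It is generated in degrees at most $D$: take $y_i-y_{i-1}^d$ when $w_i$ and $w_{i-1}$ have the same sign, and $y_iy_{i-1}^d-1$ when they do not.

Let $\nf_j$ denote the lexicographic normal form modulo $I_j$. It sends a monomial of weight $k$ to the smallest monomial of that weight. For $k\ge0$ this is $x_{j+1}^k$. For $k<0$, some $x_{j+1}^ax_{j+2}^b$ with $a<d$ has weight $k$. The smallest monomial is then $x_{j+1}^{a'}$, with $a'<d$, times a product of variables of weight at most $-d$. So its degree is less than $d+|k|/d$. The variable $x_j$ has the largest weight $\rho$, and every weight is at least $-\rho/d$. Consequently, for $h\ge D$, we have $\nf_j(x_j^h)=x_{j+1}^{\rho h}$, and monomials of degree less than $h$ have normal forms of degree less than $\rho h$.

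Name the basis $e_0\succ e_1\succ\dots\succ e_{n-1}$, put $e_n=0$, and let
\[
M=S(e_0-x_1^De_1)+\sum_{j=1}^{n-1}I_j\,(e_j-e_{j+1}).
\]
Then $F/M\cong\bigoplus_jS/I_j$ and $\ini(M)=Se_0\oplus\bigoplus_j\ini(I_j)e_j$. The normal form of $e_0$ is $\sum_j\nf_j(g_j)e_j$, where $g_1=x_1^D$ and $g_{j+1}=g_j-\nf_j(g_j)$. By the previous paragraph and induction, $g_j$ equals $\pm x_j^{D\rho^{j-1}}$ plus terms of lower degree. So the element $e_0-\nf(e_0)$ of the reduced basis has degree $D\rho^{n-1}$.
\end{proof}

For $r=1$ and $m=n$, the best exponent of $D$ for reduced bases therefore lies between $(n-1)^2+1$ and $2n(n-1)$. We have not determined it exactly.

\begin{thebibliography}{99}

\bibitem[Ahn et al.(2012)]{ahn} Ahn, J., Kwak, S., Song, Y., 2012. The degree complexity of smooth surfaces of codimension 2. J. Symbolic Comput. 47, 568--581.

\bibitem[Aschenbrenner and Leykin(2009)]{al} Aschenbrenner, M., Leykin, A., 2009. Degree bounds for Gr\"obner bases in algebras of solvable type. J. Pure Appl. Algebra 213, 1578--1605.

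\bibitem[Binaei et al.(2018)]{binaei} Binaei, B., Hashemi, A., Seiler, W.M., 2018. A Pommaret bases approach to the degree of a polynomial ideal. Appl. Algebra Engrg. Comm. Comput. 29, 283--301.

\bibitem[Canny(1990)]{canny} Canny, J., 1990. Generalised characteristic polynomials. J. Symbolic Comput. 9, 241--250.

\bibitem[Chardin et al.(2008)]{cfn} Chardin, M., Fall, A.L., Nagel, U., 2008. Bounds for the Castelnuovo--Mumford regularity of modules. Math. Z. 258, 69--80.

\bibitem[Conca and Sidman(2005)]{conca} Conca, A., Sidman, J., 2005. Generic initial ideals of points and curves. J. Symbolic Comput. 40, 1023--1038.

\bibitem[Dub\'e(1990)]{dube} Dub\'e, T.W., 1990. The structure of polynomial ideals and Gr\"obner bases. SIAM J. Comput. 19, 750--773.

\bibitem[Eisenbud(1995)]{eisenbud} Eisenbud, D., 1995. Commutative Algebra with a View Toward Algebraic Geometry. Springer.

\bibitem[Green(1998)]{green} Green, M., 1998. Generic initial ideals. In: Six Lectures on Commutative Algebra. Birkh\"auser, 119--186.

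\bibitem[Hashemi et al.(2022)]{hps} Hashemi, A., Parnian, H., Seiler, W.M., 2022. Computation of Macaulay constants and degree bounds for Gr\"obner bases. J. Symbolic Comput. 111, 44--60.

\bibitem[Liang(2022)]{liang} Liang, Y., 2022. Degree bounds for Gr\"obner bases of modules. J. Symbolic Comput. 111, 27--43. arXiv:1905.07517.

\bibitem[Lov\'asz(1977)]{lovasz} Lov\'asz, L., 1977. Flats in matroids and geometric graphs. In: Combinatorial Surveys. Academic Press, 45--86.

\bibitem[Mayr and Ritscher(2010)]{mayr10} Mayr, E.W., Ritscher, S., 2010. Degree bounds for Gr\"obner bases of low-dimensional polynomial ideals. In: Proc. ISSAC 2010. ACM, 21--27.

\bibitem[Mayr and Ritscher(2013)]{mayr} Mayr, E.W., Ritscher, S., 2013. Dimension-dependent bounds for Gr\"obner bases of polynomial ideals. J. Symbolic Comput. 49, 78--94.

\bibitem[Nagel(2026)]{nagel} Nagel, U., 2026. Macaulay constants and vanishing of cohomology. arXiv:2602.16619.

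\bibitem[Yap(1991)]{yap} Yap, C.K., 1991. A new lower bound construction for commutative Thue systems with applications. J. Symbolic Comput. 12, 1--27.

\end{thebibliography}

\end{document}
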